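\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,bm,shuffle}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\MZV}{\mathsf{MZV}}
\newcommand{\MTGF}{\mathsf{MTGF}}
\newcommand{\coef}[2]{\langle #1,\,#2\rangle}
\newcommand{\dual}[1]{({}_{\downarrow}#1_{\downarrow})^{\vee}}

\begin{document}
\title[Hirose's formula and Bouillot's conjecture]
{Direct proofs of Hirose's multitangent formula and of Bouillot's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hirose's formula expressing multitangent functions
through symmetric multiple zeta values. It consists in computing one Mellin
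transform in two ways and summing over integer translates, and it does not use
Bouillot's reduction to monotangent functions. We then derive both of Hirose's
applications. For Bouillot's conjecture, a short argument with rotations of
words takes the place of Yasuda's spanning theorem.
\end{abstract}

\maketitle

\section{Introduction}

An index is a finite sequence $\bm{l}=(l_1,\dots,l_r)$ of positive integers,
and its weight is $l_1+\cdots+l_r$. When $l_r\geq2$, it determines the multiple
zeta value
\[
\zeta(\bm{l})=\sum_{0<m_1<\cdots<m_r}m_1^{-l_1}\cdots m_r^{-l_r},
\]
and we set $\zeta(\emptyset)=1$. Let $\MZV_n$ be the $\mathbb{Q}$-span of these
numbers in weight $n$. Then $\MZV_1=0$, $\pi^2\in\MZV_2$ and
$\MZV_a\cdot\MZV_b\subset\MZV_{a+b}$. Hirose \cite{Hir24} discovered an identity
between two relatives of these numbers, which we recall next. Our aim is to prove
the identity and its consequences by a shorter route.

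\subsection{Multitangent functions}

Call a non-empty index $\bm{k}=(k_1,\dots,k_d)$ \emph{bi-admissible} if
$k_1,k_d\geq2$. For such an index and $z\in\mathbb{C}\setminus\mathbb{Z}$, the
series
\[
\Psi_{\bm{k}}(z)=\sum_{-\infty<m_1<\cdots<m_d<\infty}
(z+m_1)^{-k_1}\cdots(z+m_d)^{-k_d}
\]
converges absolutely. Its sum is called a multitangent function, or a monotangent
function if $d=1$. Multiplying two such series gives
\begin{equation}\label{eq:harm}
\Psi_{\bm{k}}\Psi_{\bm{k}'}=\Psi_{\bm{k}*\bm{k}'},
\end{equation}
where $*$ is the harmonic product. Here and below, notation for indices is
extended linearly to formal sums.

Let $\MTGF_k$ be the $\mathbb{Q}$-span of the multitangent functions of weight
$k$. Bouillot's reduction theorem \cite[Theorem 3]{Bou} writes each of them as a
combination of $\Psi_2,\dots,\Psi_k$, whose coefficients are sums of products of
binomial coefficients and multiple zeta values. Bouillot predicted a converse.

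\begin{conjecture}[{Bouillot, \cite[Conjecture 2]{Bou}}]\label{conj}
The equality $\MTGF_k=\bigoplus_{s=2}^{k}\MZV_{k-s}\cdot\Psi_s$ holds in every
weight $k\geq2$.
\end{conjecture}

\subsection{Symmetric multiple zeta values}

For $\bullet\in\{\shuffle,*\}$, let $\bm{l}\mapsto\zeta_\bullet(\bm{l};T)\in
\mathbb{R}[T]$ be the unique extension of $\zeta$ to all indices that is
multiplicative for the product $\bullet$ and sends $(1)$ to $T$ (see \cite{IKZ}).
Put
\[
\zeta^S_\bullet(\bm{l};T)=\sum_{j=0}^{r}(-1)^{l_{j+1}+\cdots+l_r}
\zeta_\bullet(l_1,\dots,l_j;0)\,\zeta_\bullet(l_r,\dots,l_{j+1};T).
\]
The values at $T=0$, taken modulo $\zeta(2)$, are the symmetric multiple zeta
values of Kaneko and Zagier \cite{KZ}. Yasuda \cite{Yas} proved that in each
weight $n$ the values at $T=0$ span $\MZV_n$, and Kina \cite{Kina} has given a
second proof. The refined symmetric multiple zeta values of \cite{Hir20} are given
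by the following formula \cite[Corollary 12]{Hir20}, which we take as their
definition:
\[
\zeta^{RS}(\bm{l})=\frac{1}{2\pi i}\int_0^{2\pi i}\zeta^S_\shuffle(\bm{l};T)\,dT.
\]

\subsection{Main results}

The Hoffman dual $\bm{k}^\vee$ is obtained by writing every entry of $\bm{k}$ as
$1+\cdots+1$ and then exchanging commas and plus signs. For bi-admissible
$\bm{k}$, we form ${}_{\downarrow}\bm{k}_{\downarrow}$ by subtracting $1$ from the
first entry and then $1$ from the last entry. We agree that
$\dual{(2)}=\emptyset$. The three theorems below are Theorems 7, 8 and 9 of
\cite{Hir24}. The first is the main formula.

\begin{thm}[Hirose]\label{thm:main}
Let $\rho_z$ be the $\mathbb{R}$-linear map on $\mathbb{R}[T]$ with
$\rho_z(T^s)=s!\,\Psi_{s+2}(z)$. If $\bm{k}$ is bi-admissible of weight $k$ and
$z\in\mathbb{C}\setminus\mathbb{Z}$, then
\[
\Psi_{\bm{k}}(z)=(-1)^k\rho_z\bigl(\zeta^S_\shuffle(\dual{\bm{k}};T)\bigr).
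\]
\end{thm}

\begin{thm}[Hirose]\label{thm:bou}
Bouillot's Conjecture \ref{conj} holds.
\end{thm}

\begin{thm}[Hirose]\label{thm:kaw}
If $\bm{k}$ and $\bm{k}'$ are bi-admissible, then
$\zeta^{RS}\bigl(\dual{(\bm{k}*\bm{k}')}\bigr)=0$.
\end{thm}

The proof of Theorem \ref{thm:main} in \cite{Hir24} quotes two results and then
applies duality. The first is Bouillot's reduction theorem, and the second
identifies its binomial sums with regularized iterated integrals. The reduction
theorem in turn requires a partial fraction decomposition of every summand, a
rearrangement of the resulting multiple series, and a separate argument to exclude
a cotangent term. Li \cite{Li} has reproved it, for divergent indices as well, by
partial fractions and estimates for truncated sums. Kawamura and Maesaka \cite{KM}
restate it with non-commutative generating series and relate it to the
Kashiwara--Vergne problem.

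We need neither of the two quoted results. We observe that $\Psi_{\bm{k}}$ is the
sum of the integer translates of the Mellin transform of one iterated integral
from $t$ to $1$. Expanding this integral at $t=0$ produces the coefficients
directly in the required form. No binomial sums occur, and the cotangent term
disappears because a series times its inverse is $1$. The only inputs are the
basic rules for iterated integrals and dominated convergence.

Hirose deduces Theorem \ref{thm:bou} from Yasuda's theorem. We prove the spanning
statement that we need in Lemma \ref{lem:span}. The additional inputs there are
the regularization theorem of \cite{IKZ} and the compatibility of $*$ with
deconcatenation. Theorem \ref{thm:kaw} is included for completeness, and its proof
is Hirose's in a different coordinate. Remarks \ref{rem:1} and \ref{rem:2} record
the origins of the other ideas we use.

\section{Proof of the main results}

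\subsection{Proof of Theorem \ref{thm:main}}

We work with power series in non-commuting letters $x,y$, and $\coef{G}{w}$ denotes
the coefficient of a word $w$ in $G$. Limits and estimates are understood
coefficientwise. Let $\omega_x=dt/t$ and $\omega_y=dt/(1-t)$. For $a,b\in[0,1]$,
let $J(a,b)$ be the series whose coefficient at a word $v_1\cdots v_n$ is the
iterated integral of $\omega_{v_1},\dots,\omega_{v_n}$ from $a$ to $b$, with
$\omega_{v_1}$ nearest to $a$. The end points $0$ and $1$ are regularized as usual.
That is, on replacing them by $\varepsilon$ and $1-\varepsilon$ we get a polynomial
in $\log\varepsilon$ up to $O(\varepsilon^{1/2})$, and we keep its constant term.

Let $\alpha$ be the anti-automorphism with $x\mapsto-x$, $y\mapsto-y$, and $\sigma$
the automorphism with $x\mapsto-y$, $y\mapsto-x$. Put $\Phi=J(0,1)$. Composition of
paths, reversal of paths and the substitution $t\mapsto1-t$ give
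\[
J(a,b)J(b,c)=J(a,c),\qquad \alpha(\Phi)=\sigma(\Phi)=J(1,0)=\Phi^{-1}.
\]
To indices we attach the words
\[
y_{\bm{l}}=yx^{l_1-1}\cdots yx^{l_r-1},\qquad
w_{\bm{k}}=x^{k_1-1}yx^{k_2-1}\cdots yx^{k_d-1}.
\]
The map $\coef{\Phi}{\cdot}$ is multiplicative for the shuffle product. It vanishes
at $x$ and $y$, sends $y_{\bm{l}}$ to $\zeta(\bm{l})$ if $l_r\geq2$, and sends words
of length $n$ into $\MZV_n$. All of this is standard; see \cite{BF}.

We first restate the theorem in this notation. Let $\bm{k}$ be bi-admissible of
weight $k$ and let $\bm{l}=\dual{\bm{k}}$. By the definition of the dual, this means
that exchanging $x$ and $y$ turns $w_{\bm{k}}$ into $y_{\bm{l}}y$, so that
$\sigma(y_{\bm{l}}y)=(-1)^{k-1}w_{\bm{k}}$. For every index $\bm{m}$ we have
$\zeta_\shuffle(\bm{m};T)=\coef{\Phi e^{Ty}}{y_{\bm{m}}}$, since the right-hand side
has the properties that characterize the left. It follows that
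\begin{equation}\label{eq:dict}
\zeta^S_\shuffle(\bm{l};T)
=\coef{\Phi\,y\,e^{-Ty}\Phi^{-1}}{y_{\bm{l}}y}
=(-1)^k\coef{\Phi^{-1}x\,e^{Tx}\Phi}{w_{\bm{k}}}.
\end{equation}
For the first equality, cut $y_{\bm{l}}y$ at each of its $r+1$ letters $y$ and use
$e^{-Ty}\Phi^{-1}=\alpha(\Phi e^{Ty})$. For the second, apply $\sigma$. Thus
Theorem \ref{thm:main} asserts that
\begin{equation}\label{eq:goal}
\Psi_{\bm{k}}(z)=\sum_{s=1}^{k-1}\coef{\Phi^{-1}x^s\Phi}{w_{\bm{k}}}\,\Psi_{s+1}(z).
\end{equation}

\begin{lem}\label{lem:frob}
There are series $C_0,C_1,\dots$ with $J(t,0)=\sum_{n\geq0}C_nt^n\,e^{-x\log t}$
for $0<t<1$. If the word $u$ does not begin with $y$, then
\[
\coef{C_n}{u}=O(n^{-3/2}),\qquad\sum_{n\geq0}\coef{C_n}{u}=\coef{\Phi^{-1}}{u}.
\]
\end{lem}

\begin{proof}
Put $C_0=1$ and
\[
nC_n=C_nx-xC_n-y(C_0+\cdots+C_{n-1})\qquad(n\geq1).
\]
The coefficient of a word $u$ on the right involves only shorter words. By induction
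on the length, the recursion therefore defines $\coef{C_n}{u}$ and shows that it is
$O(n^{-1/2})$ for every $u$. If $u$ does not begin with $y$, the last term
contributes nothing, and the bound improves to $O(n^{-3/2})$.

The recursion says that $G(t)=\sum_nC_nt^ne^{-x\log t}$ satisfies
$G'=-\bigl(\frac xt+\frac y{1-t}\bigr)G$. So does $J(t,\varepsilon)$, whence
\[
J(t,\varepsilon)=G(t)G(\varepsilon)^{-1}
=G(t)\,e^{x\log\varepsilon}\bigl(1+O(\varepsilon)\bigr).
\]
The constant term gives $J(t,0)=G(t)$. Finally, let $t\to1$ in
$\sum_n\coef{C_n}{u}t^n=\coef{J(t,0)e^{x\log t}}{u}$. If $u$ does not begin with $y$,
neither do its prefixes, so their integrals converge at the end point $1$. The limit
is therefore $\coef{J(1,0)}{u}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The word $w=w_{\bm{k}}$ begins and ends with $x$. For real $z>0$ we compute
\[
F(z)=\int_0^1t^{z-1}\coef{J(t,1)}{w}\,dt
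\]
in two ways. First, $F(z)$ is the iterated integral from $0$ to $1$ of $t^{z-1}dt$
followed by the forms of $w$. Expand each $1/(1-t)$ as a geometric series and
integrate from left to right. All terms are positive, and we obtain
\begin{equation}\label{eq:F1}
F(z)=\sum_{0=n_1<n_2<\cdots<n_d}(z+n_1)^{-k_1}\cdots(z+n_d)^{-k_d}.
\end{equation}
Second, $J(t,1)=J(t,0)\Phi$ gives
\[
\coef{J(t,1)}{w}=\sum_{s=0}^{k-1}\sum_{n\geq0}c_{n,s}\,t^n\frac{(-\log t)^s}{s!},
\qquad c_{n,s}=\coef{C_nx^s\Phi}{w}.
\]
No prefix of $w$ begins with $y$, so Lemma \ref{lem:frob} yields
\begin{equation}\label{eq:c}
c_{n,s}=O(n^{-3/2}),\qquad\sum_{n\geq0}c_{n,s}=\coef{\Phi^{-1}x^s\Phi}{w}.
\end{equation}
In particular we may integrate term by term:
\begin{equation}\label{eq:F2}
F(z)=\sum_{s=0}^{k-1}\sum_{n\geq0}\frac{c_{n,s}}{(z+n)^{s+1}}.
\end{equation}
The series \eqref{eq:F1} and \eqref{eq:F2} converge locally uniformly on
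$\mathbb{C}\setminus\mathbb{Z}_{\leq0}$, so they define the same holomorphic function
$F$ there.

Now fix $z\in\mathbb{C}\setminus\mathbb{Z}$ and let $M\to\infty$ in
\[
\sum_{|m|\leq M}F(z+m)=\sum_{s=0}^{k-1}\sum_{n\geq0}c_{n,s}
\sum_{|m|\leq M}\frac1{(z+m+n)^{s+1}}.
\]
By \eqref{eq:F1}, the left-hand side tends to $\Psi_{\bm{k}}(z)$. For each $n$, the
innermost sum tends to $\Psi_{s+1}(z)$, where $\Psi_1(z)=\pi\cot\pi z$. This sum is
also $O(\log(n+2))$ uniformly in $M$. Indeed, for $s\geq1$ it is bounded, and for
$s=0$ it differs from the bounded sum with $n=0$ by two sums of $n$ consecutive terms
$1/(z+j)$. Dominated convergence and \eqref{eq:c} give
\[
\Psi_{\bm{k}}(z)=\sum_{s=0}^{k-1}\coef{\Phi^{-1}x^s\Phi}{w}\,\Psi_{s+1}(z).
\]
The term $s=0$ vanishes since $\Phi^{-1}\Phi=1$, and \eqref{eq:goal} follows.
\end{proof}

\begin{example}
For $\bm{k}=(2,2)$, the equality of \eqref{eq:F1} and \eqref{eq:F2} reads
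\[
\sum_{n\geq1}\frac1{z^2(z+n)^2}=\frac{\zeta(2)}{z^2}-\frac{2\zeta(3)}{z}
+\sum_{n\geq1}\left(\frac1{n^2(z+n)^2}+\frac2{n^3(z+n)}\right).
\]
The coefficients of the simple poles add up to $0$ and those of the double poles to
$2\zeta(2)$. Hence $\Psi_{2,2}=2\zeta(2)\Psi_2$, in agreement with
$\zeta^S_\shuffle(2;T)=2\zeta(2)$.
\end{example}

\begin{rem}\label{rem:1}
Symmetric multiple zeta values appear as coefficients of a conjugate by $\Phi$ in
work of Jarossay \cite{Jar} and, in the language of paths, in \cite{Hir20}. The use
of duality in \eqref{eq:dict} is that of \cite{Hir24}. Lemma \ref{lem:frob} is the
classical Frobenius method for the Knizhnik--Zamolodchikov equation, and
\eqref{eq:F1} is the familiar integral representation of a Hurwitz multiple zeta
function. Our contribution is to obtain \eqref{eq:goal} by summing the translates of
\eqref{eq:F2}.
\end{rem}

\subsection{Proof of Theorem \ref{thm:bou}}

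Put $X=\pi\cot\pi z$, so that $\Psi_2=-dX/dz=X^2+\pi^2$. We identify polynomials in
$X$ with the functions of $z$ that they define, and set
\[
\mathsf{P}_n=\bigoplus_{j=0}^n\MZV_{n-j}\cdot X^j,\qquad
\mathsf{Z}_n=\{P(\pi i)\mid P\in\mathsf{P}_n\}
=\MZV_n+\pi i\,\mathsf{Z}_{n-1}.
\]
Both spaces are zero for $n<0$. Let $\mathsf{R}_n\subset\mathsf{Z}_n$ be the
$\mathbb{Q}$-span of the numbers $\zeta^{RS}(\bm{l})$ with $\bm{l}$ of weight $n$.

\begin{lem}[{cf.\ \cite[Lemmas 10 and 12]{Hir24}}]\label{lem:Q}
If $\bm{k}$ is bi-admissible of weight $k$, then $\Psi_{\bm{k}}=\Psi_2Q_{\bm{k}}(X)$
with $Q_{\bm{k}}\in\mathsf{P}_{k-2}$ and
$Q_{\bm{k}}(\pi i)=(-1)^k\zeta^{RS}(\dual{\bm{k}})$.
\end{lem}

\begin{proof}
Since $\Psi_{s+1}=-\frac1s\,d\Psi_s/dz$, we have $\Psi_s=\Psi_2Q_s(X)$ with
\[
Q_2=1,\qquad Q_{s+1}=\frac1s\frac{d}{dX}\bigl((X^2+\pi^2)Q_s\bigr).
\]
Hence $Q_s\in\mathsf{P}_{s-2}$ and $Q_{s+1}(\pi i)=\frac{2\pi i}{s}Q_s(\pi i)$. The
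polynomial $\rho_z(T^s)/\Psi_2=s!\,Q_{s+2}$ therefore takes the value
$(2\pi i)^s/(s+1)=\frac1{2\pi i}\int_0^{2\pi i}T^s\,dT$ at $X=\pi i$. Now apply
Theorem \ref{thm:main}.
\end{proof}

\begin{lem}[\cite{Hir20}]\label{lem:prod}
The map $\zeta^{RS}$ is multiplicative for $*$. In particular,
$\mathsf{R}_a\mathsf{R}_b\subset\mathsf{R}_{a+b}$.
\end{lem}

\begin{proof}
Let $A(y)=e^{\gamma y}\Gamma(1+y)$, where $\gamma$ is Euler's constant. The
regularization theorem \cite[Theorem 1]{IKZ} states that the $\mathbb{R}$-linear map
on $\mathbb{R}[T]$ defined coefficientwise by $e^{Ty}\mapsto A(y)^{-1}e^{Ty}$ sends
$\zeta_\shuffle(\bm{l};T)$ to $\zeta_*(\bm{l};T)$. Thus
$\zeta_*(\bm{l};T)=\coef{\Phi A(y)^{-1}e^{Ty}}{y_{\bm{l}}}$. Since
\[
\frac{y\,e^{-\pi iy}}{A(y)A(-y)}=\frac{\sin\pi y}{\pi}\,e^{-\pi iy}
=\frac1{2\pi i}\int_0^{2\pi i}y\,e^{-Ty}\,dT,
\]
cutting $y_{\bm{l}}y$ as in \eqref{eq:dict} gives
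$\zeta^S_*(\bm{l};\pi i)=\zeta^{RS}(\bm{l})$. By definition,
$\zeta^S_*(\cdot\,;\pi i)$ is the convolution, with respect to deconcatenation, of the
$*$-multiplicative maps $\bm{l}\mapsto\zeta_*(\bm{l};0)$ and
$\bm{l}\mapsto(-1)^{l_1+\cdots+l_r}\zeta_*(l_r,\dots,l_1;\pi i)$. It is
multiplicative because deconcatenation is a homomorphism for $*$ \cite{Hof}.
\end{proof}

\begin{lem}\label{lem:span}
We have $\mathsf{R}_n=\mathsf{Z}_n$ for all $n\geq0$.
\end{lem}

\begin{proof}
For $n\leq1$ this follows from $\zeta^{RS}(\emptyset)=1$ and $\zeta^{RS}(1)=-\pi i$.
Let $n\geq2$, and write $\equiv$ for congruence modulo $\mathsf{R}_n$. By induction
and Lemma \ref{lem:prod},
\begin{equation}\label{eq:prod}
\mathsf{Z}_j\mathsf{Z}_{n-j}\subset\mathsf{R}_n\qquad(0<j<n).
\end{equation}
In particular $\pi i\,\mathsf{Z}_{n-1}\subset\mathsf{R}_n$. It therefore suffices to
show that $\coef{\Phi}{w}\equiv0$ for all words $w$ of length $n$.

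The same inclusion gives $\zeta^S_\shuffle(\bm{l};0)\equiv\zeta^{RS}(\bm{l})\equiv0$
for all $\bm{l}$ of weight $n$. By \eqref{eq:dict} at $T=0$, every word $v$ of length
$n-1$ satisfies
\[
\coef{\Phi y\Phi^{-1}}{yvy}\equiv0,\qquad\coef{\Phi^{-1}x\Phi}{xvx}\equiv0.
\]
By \eqref{eq:prod}, only the cuts at the first and the last letter contribute to
these coefficients modulo $\mathsf{R}_n$. Also, \eqref{eq:prod} and
$\Phi^{-1}\Phi=1$ give $\coef{\Phi^{-1}}{w}\equiv-\coef{\Phi}{w}$ in length $n$. The
two congruences become
\[
\coef{\Phi}{yv}\equiv\coef{\Phi}{vy},\qquad\coef{\Phi}{xv}\equiv\coef{\Phi}{vx}.
\]
So the class of $\coef{\Phi}{w}$ is invariant under cyclic rotation of $w$.

Write $w=av$ and $v=b_1\cdots b_{n-1}$ with letters $a,b_1,\dots,b_{n-1}$. Rotating
each term of $a\shuffle v$ until the inserted letter comes first, we get
\[
0=\coef{\Phi}{a}\coef{\Phi}{v}=\coef{\Phi}{a\shuffle v}
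\equiv\coef{\Phi}{av}
+\sum_{j=1}^{n-1}\coef{\Phi}{a\,b_{j+1}\cdots b_{n-1}b_1\cdots b_j}.
\]
The last sum does not change when $v$ is rotated, so neither does the class of
$\coef{\Phi}{av}$. All $n$ terms on the right are thus congruent, and
$n\coef{\Phi}{w}\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bou}]
Theorem \ref{thm:main} and Lemma \ref{lem:Q} give
\[
\MTGF_{n+2}\subset\bigoplus_{s=2}^{n+2}\MZV_{n+2-s}\cdot\Psi_s
\subset\Psi_2\mathsf{P}_n.
\]
We prove $\Psi_2\mathsf{P}_n\subset\MTGF_{n+2}$ by induction on $n$, the case $n<0$
being trivial. Let $P\in\mathsf{P}_n$. Every index of weight $n$ has the form
$\dual{\bm{k}}$, so Lemmas \ref{lem:Q} and \ref{lem:span} provide
$Q\in\mathsf{P}_n$ with $\Psi_2Q\in\MTGF_{n+2}$ and $Q(\pi i)=P(\pi i)$. The real
polynomial $P-Q$ is then divisible by $X^2+\pi^2=\Psi_2$, and long division shows that
the quotient $P_1$ lies in $\mathsf{P}_{n-2}$. By induction and \eqref{eq:harm},
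\[
\Psi_2P=\Psi_2Q+\Psi_2\cdot(\Psi_2P_1)
\in\MTGF_{n+2}+\Psi_2\cdot\MTGF_n\subset\MTGF_{n+2}.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:2}
Comparing coefficients of $\Psi_2$ in Theorems \ref{thm:main} and \ref{thm:bou}
recovers Yasuda's result that the numbers $\zeta^S_\shuffle(\bm{l};0)$ of weight $n$
span $\MZV_n$. The closest earlier argument to Lemma \ref{lem:span} is Kina's
\cite[Section 2]{Kina}. It also removes products by induction and also uses the
symmetric values together with their duals. It then derives cyclic symmetries of
commutative generating functions by a series of substitutions, and concludes with a
differential identity going back to Yasuda. Rotating words one letter at a time makes
those two steps unnecessary. Like Kina's proof, and unlike Yasuda's, ours relies on
duality. Comparisons of the coefficients of $av$ and $va$ also occur in Schneps's
description of special derivations \cite{Sch}. The last step of Lemma \ref{lem:span}
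is a form of the classical fact that a rotation-invariant Lie polynomial of degree at
least $2$ is zero.
\end{rem}

\subsection{Proof of Theorem \ref{thm:kaw}}

\begin{proof}[Proof of Theorem \ref{thm:kaw}]
All indices in $\bm{k}*\bm{k}'$ are bi-admissible and have the same weight. By
\eqref{eq:harm}, we have $Q_{\bm{k}*\bm{k}'}=(X^2+\pi^2)Q_{\bm{k}}Q_{\bm{k}'}$. Put
$X=\pi i$ and apply Lemma \ref{lem:Q}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bou} O. Bouillot, \emph{The algebra of multitangent functions},
J. Algebra \textbf{410} (2014), 148--238.

\bibitem{BF} J. I. Burgos Gil and J. Fres\'an, \emph{Multiple zeta values: from
numbers to motives}, Clay Mathematics Proceedings.

\bibitem{Hir20} M. Hirose, \emph{Double shuffle relations for refined symmetric
multiple zeta values}, Doc. Math. \textbf{25} (2020), 365--380.

\bibitem{Hir24} M. Hirose, \emph{Multitangent functions and symmetric multiple zeta
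values}, arXiv:2402.13902.

\bibitem{Hof} M. E. Hoffman, \emph{Quasi-shuffle products}, J. Algebraic Combin.
\textbf{11} (2000), 49--68.

\bibitem{IKZ} K. Ihara, M. Kaneko and D. Zagier, \emph{Derivation and double shuffle
relations for multiple zeta values}, Compos. Math. \textbf{142} (2006), 307--338.

\bibitem{Jar} D. Jarossay, \emph{Adjoint cyclotomic multiple zeta values and
cyclotomic multiple harmonic values}, arXiv:1412.5099.

\bibitem{KZ} M. Kaneko and D. Zagier, \emph{Finite multiple zeta values}, to appear
in the Proceedings of the 17th MSJ-SI conference.

\bibitem{KM} H. Kawamura and T. Maesaka, \emph{Kashiwara--Vergne relation for
multiple zeta values}, arXiv:2611.37319.

\bibitem{Kina} K. Kina, \emph{An explicit expression for MZVs in terms of symmetric
MZVs}, arXiv:2607.05795.

\bibitem{Li} J. Li, \emph{Regularized multitangent functions and reduction theorem},
arXiv:2608.04492.

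\bibitem{Sch} L. Schneps, \emph{Double shuffle and Kashiwara--Vergne Lie algebras},
J. Algebra \textbf{367} (2012), 54--74.

\bibitem{Yas} S. Yasuda, \emph{Finite real multiple zeta values generate the whole
space $Z$}, Int. J. Number Theory \textbf{12} (2016), 787--812.

\end{thebibliography}
\end{document}
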